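\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\bra}[1]{\langle #1 \rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Mod}{\operatorname{\mathsf{Mod}}}
\newcommand{\fmod}{\operatorname{\mathsf{mod}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Homs}{\operatorname{Hom}^{\bullet}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\DPic}{\operatorname{DPic}_{k}}
\newcommand{\Lot}{\otimes^{\mathrm{L}}_{A}}
\newcommand{\vD}{\vec{\Delta}}
\newcommand{\ZD}{\vec{\mathbb{Z}} \vec{\Delta}}
\newcommand{\Gir}{\vec{\Gamma}^{\mathrm{irr}}}

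\title[Derived Picard Groups via Exact Diagrams]{Derived Picard Groups
of Hereditary Algebras via Exact Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Keywords}: derived Picard group; path algebra;
Auslander-Reiten quiver; reflection.}
\subjclass[2020]{Primary: 16E35, 16G20; Secondary: 16G70, 18G80}

\begin{document}

\begin{abstract}
Let $A$ be the path algebra, over an algebraically closed field $k$,
of a finite connected quiver $\vD$ without oriented cycles. Miyachi
and Yekutieli proved that the derived Picard group $\DPic(A)$ is a
split extension of a group of symmetries of the Auslander-Reiten
quiver by the connected algebraic group $\Out^{0}_{k}(A)$. We give a
short proof of their theorem.

The proof uses diagrams of shape $\ZD$ in the derived category, whose
meshes are distinguished triangles. The group $\DPic(A)$ acts on them
by tensor product, the symmetries of $\ZD$ act by relabeling, and the
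splitting comes from the fact that these actions commute. One
construction serves for all representation types. Mesh categories
and higher categories are not needed.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction and Statement of Results}

Let $k$ be an algebraically closed field and $A$ a finite dimensional
$k$-algebra. Denote by $\D := \Db(\fmod A)$ the bounded derived
category of finitely generated left $A$-modules. A bounded complex $T$
of $k$-central $A$-$A$-bimodules is called a {\em two-sided tilting
complex} if it is invertible under $\Lot$ in the derived category of
bimodules. The isomorphism classes of these complexes, introduced by
Rickard \cite{Rd}, form the {\em derived Picard group} $\DPic(A)$ of
\cite{Ye} and \cite{RZ}. It acts on $\D$ by $T M := T \Lot M$.

Twisting the bimodule $A$ by automorphisms embeds the linear algebraic
group $\Out_{k}(A)$ of outer automorphisms in $\DPic(A)$. Its identity
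component is written $\Out^{0}_{k}(A)$.

Suppose now that $A$ is hereditary, basic and indecomposable, so that
$A = k \vD$ for a finite connected quiver $\vD$ without oriented
cycles. Then $\D$ carries the shift $\sigma := A[1]$ and the
translation $\tau := A^{*}[-1]$, where $(-)^{*} := \Hom_{k}(-, k)$.
Let $\vec{\Gamma}$ be the Auslander-Reiten quiver of $\D$. Its
vertices are the isomorphism classes of indecomposable objects, and
the number of arrows between two of them is the dimension of the space
of irreducible morphisms. The indecomposable projective modules span a
copy of $\vD$ in $\vec{\Gamma}$. Let $\Gir$ be the union of those
components of $\vec{\Gamma}$ that are isomorphic to the one containing
$\vD$. By work of Happel it consists of copies of the repetitive
quiver $\ZD$, which is recalled in Section 1.

In any quiver $\vec{Q}$ we write $d(u, v)$ for the number of arrows
$u \to v$, and $\Aut(\vec{Q}_{0}; d)$ for the group of permutations of
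the vertices that preserve $d$. A superscript such as
$\bra{\tau, \sigma}$ indicates the centralizer of $\tau$ and $\sigma$.
Our purpose is to give a simple proof of the following result, which
is Theorem 0.1 of \cite{MY}.

\begin{thm}[Miyachi-Yekutieli] \label{thm0}
Suppose $k$ is algebraically closed, and $A$ is a finite dimensional
$k$-algebra which is hereditary, basic and indecomposable. Let $\vD$
be its quiver.
\begin{enumerate}
\item The action of $\DPic(A)$ on the vertices of $\Gir$ gives a split
exact sequence
\[ 1 \to \Out^{0}_{k}(A) \to \DPic(A) \xrightarrow{q}
\Aut(\Gir_{0}; d)^{\bra{\tau, \sigma}} \to 1 . \]
\item For $A$ of finite representation type,
$\DPic(A) \cong \Aut(\ZD)^{\bra{\tau}}$.
\item For $A$ of infinite representation type,
\[ \DPic(A) \cong \bigl( \Aut((\ZD)_{0}; d)^{\bra{\tau}} \ltimes
\Out^{0}_{k}(A) \bigr) \times \Z . \]
\end{enumerate}
\end{thm}

The difficulty is to lift the symmetries of $\ZD$ to $\DPic(A)$, and
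to do so multiplicatively. In \cite{MY} the mesh category of $\ZD$ is
first shown to be equivalent to a full subcategory of $\D$, using an
argument of Ringel. Next $\DPic(A)$ is identified with a group of
auto-equivalences of a mesh category. In finite type this step relies
on Riedtmann's description of the automorphisms of $\ZD$, a separate
calculation for $D_{4}$, and the existence theorem for two-sided
tilting complexes. In infinite type it relies on the Happel-Ringel
theorem on complete slices.

A different way to lift symmetries was found by
Groth-\v{S}\v{t}ov\'{\i}\v{c}ek \cite{GS} in type $A_{n}$, and by
S\'{a}nchez \cite{Sa} for all $\vD$. S\'{a}nchez proves that
representations of $\vD$ in a stable $\infty$-category are equivalent
to homotopy coherent representations of $\ZD$ satisfying mesh
conditions. The automorphisms of $\ZD$ act on the latter, and this
yields a homomorphism to the Picard group, even over ring spectra.

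We borrow from these papers the idea of letting symmetries act on
diagrams of shape $\ZD$. Our observation is that Theorem \ref{thm0}
requires neither coherent diagrams nor the Hom spaces of the mesh
category: it is enough to keep track of {\em isomorphism classes} of
ordinary diagrams in $\D$. Taking cones extends the diagram of
indecomposable projectives to a diagram $X$ on $\ZD$, unique up to
isomorphism. Relabeling $X$ by a symmetry $g$ gives a new diagram
$X g$, and we show that
\[ s(g) X \cong X g \]
for exactly one $s(g) \in \DPic(A)$. Since relabeling commutes with
functors, $s$ is automatically a homomorphism.

The individual tools are classical. Lemma \ref{lem:knit} is the
knitting procedure, as in \cite{Ha} and in the proof of \cite{MY}
Theorem 2.6. Lemma \ref{lem:refl} is the reflection of \cite{BGP} and
\cite{APR}, written as a mutation in the manner of \cite{Bo}.
Proposition \ref{prop:tilt} is an easy case of Rickard's theory
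\cite{Rd}, and Proposition \ref{prop:ker} follows the idea of
\cite{MY} Proposition 1.7. All four are proved below. Apart from
generalities, we quote only Theorem \ref{thm:Ha}, namely Serre duality
and the shape of $\vec{\Gamma}$. The latter serves only to identify
the quiver $\Gir$ in the statement of Theorem \ref{thm0}.

\section{Conventions and Preliminary Results}

From now on $A = k \vD$ is as in Theorem \ref{thm0}. An arrow
$\alpha : x \to y$ lies in $e_{x} A e_{y}$, so right multiplication by
$\alpha$ maps the projective module $P_{x} := A e_{x}$ to $P_{y}$.
Since $A$ has finite global dimension, $\D$ is the category of perfect
complexes. For $M, N \in \D$ we put $\Hom^{i}(M, N) := \Hom_{\D}(M,
N[i])$ and $\Homs(M, N) := \bigoplus_{i} \Hom^{i}(M, N)$.

The quiver $\ZD$ has vertex set $V := \Z \times \vD_{0}$. Each arrow
$x \to y$ of $\vD$ contributes arrows $(n, x) \to (n, y)$ and
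$(n, y) \to (n + 1, x)$ for all $n \in \Z$. We call $n$ the
{\em level} of $(n, x)$, and we regard $\vD$ as the full subquiver at
level $0$. The translation $\tau(n, x) := (n - 1, x)$ preserves $d$,
and
\begin{equation} \label{eq:mesh}
d(\tau v, u) = d(u, v) \quad \text{for all } u, v \in V .
\end{equation}
Number the vertices of $\vD$ so that the numbers increase along
arrows, and order $V$ lexicographically. Then $\tau v < v$, and
$u < v$ whenever there is an arrow $u \to v$. We abbreviate
\[ G := \Aut(V; d)^{\bra{\tau}} . \]

The next theorem collects the facts we need from \cite{Ha} Sections
I.4.6, I.5.5 and I.5.6.

\begin{thm}[Happel] \label{thm:Ha}
\begin{enumerate}
\item There are isomorphisms
$\Hom^{i}(M, \tau N) \cong \Hom^{1 - i}(N, M)^{*}$, natural in
$M, N \in \D$.
\item If $A$ has finite representation type \textup{(}i.e.\ $\vD$ is
Dynkin\textup{)}, then the rule $(n, x) \mapsto \tau^{-n} P_{x}$
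identifies $\ZD$ with $\vec{\Gamma}$.
\item Otherwise the rule $(m, n, x) \mapsto \sigma^{m} \tau^{-n} P_{x}$
identifies the disjoint union $\Z \times \ZD$ with a union of
components of $\vec{\Gamma}$. Each remaining component is a tube or a
copy of $\vec{\Z} \vec{A}_{\infty}$.
\end{enumerate}
\end{thm}

In case 3 the remaining components are not isomorphic to $\ZD$. Indeed
a tube has oriented cycles, and $\vec{\Z} \vec{A}_{\infty}$ has
infinitely many vertices no two of which are joined by a path, whereas
in $\ZD$ each of the finitely many $\tau$-orbits lies on a path. Hence
$\Gir = \ZD$ in finite type, and $\Gir = \Z \times \ZD$ in infinite
type. In both cases we view $V$ as a subset of $\Gir_{0}$ by means of
$(n, x) \mapsto \tau^{-n} P_{x}$.

A {\em diagram} $Y$ on a quiver $\vec{Q}$ assigns an object
$Y_{u} \in \D$ to each vertex $u$, and a morphism
$Y_{\alpha} : Y_{u} \to Y_{w}$ of $\D$ to each arrow
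$\alpha : u \to w$. By composition it assigns a morphism to each path.
An isomorphism of diagrams is a family of isomorphisms in $\D$, one
for each vertex, compatible with all arrows. For $T \in \DPic(A)$,
applying $T \Lot -$ to $Y$ gives a diagram $T Y$.

\begin{dfn}
A diagram $Y$ on a finite quiver is {\em tilting} if:
\begin{enumerate}
\item[(i)] The objects $Y_{u}$ generate $\D$ as a thick subcategory.
\item[(ii)] For all vertices $u, w$, the morphisms assigned to the
paths from $u$ to $w$ (including the trivial path if $u = w$) form a
basis of $\Homs(Y_{u}, Y_{w})$.
\end{enumerate}
\end{dfn}

The modules $P_{x}$, with the right multiplications by the arrows,
form a tilting diagram $P$ on $\vD$.

\begin{prop} \label{prop:tilt}
The rule $T \mapsto T P$ is a bijection from $\DPic(A)$ to the set of
isomorphism classes of tilting diagrams on $\vD$.
\end{prop}

\begin{proof}
The diagram $T P$ is tilting, because $T$ acts as a $k$-linear
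triangle auto-equivalence. It consists of the complexes $T e_{x}$ and
the right multiplications by the arrows. If $T P \cong P$, then $T$
has cohomology only in degree $0$, and $\mathrm{H}^{0} T \cong A$ as
bimodules. Thus $T = 1$ in $\DPic(A)$. Since we are dealing with a
group action, injectivity follows.

Let $Y$ be a tilting diagram on $\vD$. Represent the $Y_{x}$ by
bounded complexes of finitely generated projective modules, and the
$Y_{\alpha}$ by chain maps. There are no relations among the paths to
be respected, so these chain maps make $T := \bigoplus_{x} Y_{x}$ into
a complex of bimodules, with $T P \cong Y$. It remains to see that
$T^{\vee} := \Hom_{A}(T, A)$ is an inverse of $T$. By (ii) the
bimodule map $A \to \Hom_{A}(T, T) \cong T^{\vee} \Lot T$ is a
quasi-isomorphism. Therefore the evaluation morphism
$T \Lot \Hom_{A}(T, N) \to N$ is invertible for $N = T$, and by (i) it
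is invertible for all $N \in \D$. For $N = A$ it is a morphism of
complexes of bimodules, and we get $T \Lot T^{\vee} \cong A$.
\end{proof}

\begin{prop} \label{prop:ker}
Let $K$ be the group of all $T \in \DPic(A)$ such that
$T P_{x} \cong P_{x}$ for every $x \in \vD_{0}$. Then
$K = \Out^{0}_{k}(A)$. If $\vD$ is a tree then $K = 1$.
\end{prop}

\begin{proof}
A choice of elements $\phi(\alpha) \in e_{x} A e_{y}$, one for each
arrow $\alpha : x \to y$, determines two things: an endomorphism
$\phi$ of the algebra $A$ fixing all $e_{x}$, and a diagram on $\vD$
with objects $P_{x}$. Every diagram with these objects arises in this
way, and it is tilting iff $\phi$ is bijective. In that case it is
$A_{\phi} P$, where $A_{\phi}$ is $A$ with the right action twisted by
$\phi$. So by Proposition \ref{prop:tilt}, $K$ is the image in
$\Out_{k}(A)$ of the group $H$ of automorphisms fixing all $e_{x}$.

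Now $H$ is the Zariski open subset $\det \phi \neq 0$ of the vector
space $\prod_{\alpha : x \to y} e_{x} A e_{y}$, so it is connected.
Hence $K$ is a closed connected subgroup of $\Out_{k}(A)$. It has
finite index, being the kernel of the action of $\Out_{k}(A)$ on the
isomorphism classes of the $P_{x}$. Thus $K = \Out^{0}_{k}(A)$.

If $\vD$ is a tree and $\phi \in H$, then
$\phi(\alpha) = c_{\alpha} \alpha$ with $c_{\alpha} \in k^{\times}$.
On a tree we can solve $c_{\alpha} = \lambda_{x} \lambda_{y}^{-1}$ for
all arrows $\alpha : x \to y$ at once. Then $\phi$ is conjugation by
$\sum \lambda_{x} e_{x}$.
\end{proof}

\section{Exact Diagrams on the Quiver $\ZD$}

In this section we extend $P$ to all of $\ZD$, and show that the
extension is tilting on every copy $g \vD$ of $\vD$, for $g \in G$.

For each pair $u, v \in V$ fix a numbering of the arrows $u \to v$ by
$1, \ldots, d(u, v)$. Given a diagram $X$ on $\ZD$, write
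$X^{i}_{u, v} : X_{u} \to X_{v}$ for its value on the $i$-th arrow.

\begin{dfn}
A diagram $X$ on $\ZD$ is {\em exact} if for every $v \in V$ the
sequence
\begin{equation} \label{eq:tri}
X_{\tau v} \xrightarrow{(X^{i}_{\tau v, u})}
\bigoplus_{u \in V} \bigoplus_{i = 1}^{d(u, v)} X_{u}
\xrightarrow{(X^{i}_{u, v})} X_{v}
\end{equation}
can be completed to a distinguished triangle by some morphism
$X_{v} \to X_{\tau v}[1]$.
\end{dfn}

The first morphism in (\ref{eq:tri}) makes sense by (\ref{eq:mesh}).
The connecting morphisms are not part of the data.

\begin{lem} \label{lem:knit}
Every diagram on $\vD$ extends to an exact diagram on $\ZD$. Two exact
diagrams with isomorphic restrictions to $\vD$ are isomorphic.
\end{lem}

\begin{proof}
Run through the vertices $v$ of level $\geq 1$ in increasing order.
When $v$ is reached, the first morphism in (\ref{eq:tri}) is already
known. Completing it to a distinguished triangle defines $X_{v}$ and
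the values of $X$ on the arrows ending at $v$. Then run through the
vertices $v$ of level $\leq 0$ in decreasing order. This time the
second morphism in (\ref{eq:tri}) is known, and completing it defines
$X_{\tau v}$ and the values on the arrows starting at $\tau v$. An
arrow outside $\vD$ either ends at level $\geq 1$ or starts at level
$\leq -1$, but not both. So each such arrow is treated exactly once.

An isomorphism is extended by the same recursion, since an isomorphism
between two morphisms extends to an isomorphism between distinguished
triangles containing them.
\end{proof}

By a {\em cut} we mean a subset of $V$ of the form
$U = \{ (n, x) \mid n \geq h(x) \}$, for some $h : \vD_{0} \to \Z$,
such that no arrow leads from $U$ to its complement. The
{\em section} $S(U)$ is the full subquiver on the vertices
$(h(x), x)$, namely on those $u \in U$ with $\tau u \notin U$. For
instance $h = 0$ gives a cut $U_{0}$ with $S(U_{0}) = \vD$. The group
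$G$ permutes the cuts, and $S(g U) = g S(U)$.

Call a vertex $v \in U$ {\em initial} if $\tau v \notin U$ and there
is no arrow from $U$ to $v$. In this case $U - \{ v \}$ is again a
cut.

\begin{lem} \label{lem:refl}
Let $X$ be an exact diagram, $U$ a cut and $v \in U$ an initial
vertex. Put $S := S(U)$, $S' := S(U - \{ v \})$ and
$v' := \tau^{-1} v$. Then $X$ is tilting on $S$ iff it is tilting on
$S'$. If this holds then $X_{v} \cong \tau X_{v'}$.
\end{lem}

\begin{proof}
Let $R := S - \{ v \} = S' - \{ v' \}$. The vertex $v$ is a source of
$S$. Every arrow $v \to u$ of $\ZD$ ends in $R$: we have $u \in U$,
and $\tau u \notin U$ because there is an arrow $\tau u \to v$. By
(\ref{eq:mesh}), every arrow ending at $v'$ starts in $R$. Finally
$v'$ is a sink of $S'$, since an arrow $v' \to w$ gives an arrow
$v \to \tau w$, so that $\tau w \in R$ and $w \notin S'$.

Exactness at $v'$ provides a distinguished triangle
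\[ X_{v} \to E \to X_{v'} \to X_{v}[1] , \]
where $E$ is a sum of objects $X_{u}$ with $u \in R$. Hence condition
(i) for $S$ is equivalent to condition (i) for $S'$.

A path in $S$ or in $S'$ between two vertices of $R$ stays in $R$. So
in comparing condition (ii) for $S$ and for $S'$, we may assume that
it holds for $R$. Splitting off the first arrow of a path from $v$, we
see that (ii) for $S$ then amounts to $\Homs(X_{v}, X_{v}) = k$
together with
\begin{equation} \label{eq:a}
\Homs(X_{w}, X_{v}) = 0 , \qquad
\Homs(E, X_{w}) \xrightarrow{\simeq} \Homs(X_{v}, X_{w})
\qquad (w \in R) .
\end{equation}
Splitting off the last arrow of a path to $v'$, we see that (ii) for
$S'$ amounts to $\Homs(X_{v'}, X_{v'}) = k$ together with
\begin{equation} \label{eq:b}
\Homs(X_{w}, E) \xrightarrow{\simeq} \Homs(X_{w}, X_{v'}) , \qquad
\Homs(X_{v'}, X_{w}) = 0 \qquad (w \in R) .
\end{equation}
The long exact sequences of the triangle show that (\ref{eq:a}) and
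(\ref{eq:b}) are equivalent. When they hold, $\Homs(E, X_{v})$ and
$\Homs(X_{v'}, E)$ vanish, so the triangle yields graded isomorphisms
\begin{equation} \label{eq:c}
\Homs(X_{v}, X_{v}) \cong \Homs(X_{v'}, X_{v}[1]) \cong
\Homs(X_{v'}, X_{v'}) .
\end{equation}
This proves the first assertion.

Suppose $X$ is tilting on $S$. Applying Theorem \ref{thm:Ha}(1) to
(\ref{eq:b}) and (\ref{eq:c}), we find that
$\Homs(X_{w}, \tau X_{v'}) = 0$ for $w \in R$, while
$\Homs(X_{v}, \tau X_{v'})$ is one dimensional and lies in degree $0$.
A nonzero morphism $X_{v} \to \tau X_{v'}$ therefore induces
bijections on $\Homs(X_{w}, -)$ for all $w \in S$. By (i) it is an
isomorphism.
\end{proof}

\begin{thm} \label{thm:X}
Let $X$ be an exact diagram extending $P$. Then $X$ is tilting on
$S(U)$ for every cut $U$, and $X_{(n, x)} \cong \tau^{-n} P_{x}$ for
all $(n, x) \in V$.
\end{thm}

\begin{proof}
If $U' \subsetneq U$ are cuts, then $U - U'$ is finite. Its smallest
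element $v$ is initial in $U$, since all smaller elements of $U$ lie
in $U'$, and neither an arrow nor $\tau^{-1}$ leads out of $U'$. By
Lemma \ref{lem:refl} and induction on $|U - U'|$, the diagram $X$ is
tilting on $S(U)$ iff it is tilting on $S(U')$. The first assertion
follows by comparing $U$ and $U_{0}$ with the cut $U \cap U_{0}$.

Any $v \in V$ is initial in the cut $\{ w \mid w \geq v \}$. So Lemma
\ref{lem:refl} gives $X_{v} \cong \tau X_{\tau^{-1} v}$ for all $v$,
and the second assertion follows.
\end{proof}

\section{Splitting the Representation on $\Gir$}

Here we construct the homomorphism $s$ and deduce Theorem \ref{thm0}.

Given $g \in G$ and a diagram $Y$ on $\ZD$, define the diagram $Y g$
by
\[ (Y g)_{v} := Y_{g v} , \qquad
(Y g)^{i}_{u, v} := Y^{i}_{g u, g v} . \]
This is a right action of $G$, and $T (Y g) = (T Y) g$ for all
$T \in \DPic(A)$. If $Y$ is exact then so are $T Y$ and $Y g$. For
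$Y g$ the reason is that its sequence (\ref{eq:tri}) at $v$ is the
sequence of $Y$ at $g v$.

\begin{thm} \label{thm:s}
There is a group homomorphism $s : G \to \DPic(A)$ such that $s(g)$
sends the vertex $v$ of $\Gir$ to $g v$, for all $g \in G$ and
$v \in V$.
\end{thm}

\begin{proof}
Fix an exact diagram $X$ extending $P$. Since $g \vD = S(g U_{0})$,
Theorem \ref{thm:X} says that the restriction of $X g$ to $\vD$ is
tilting. By Proposition \ref{prop:tilt} there is a unique
$s(g) \in \DPic(A)$ with $s(g) P \cong (X g)|_{\vD}$. The exact
diagrams $s(g) X$ and $X g$ have isomorphic restrictions to $\vD$, so
by Lemma \ref{lem:knit},
\[ s(g) X \cong X g . \]
Consequently
\[ s(g) s(h) X \cong s(g) (X h) = (s(g) X) h \cong (X g) h = X (g h) . \]
Restricting to $\vD$ and using the uniqueness of $s(g h)$, we obtain
$s(g) s(h) = s(g h)$. Lastly $s(g) X_{v} \cong X_{g v}$, and by
Theorem \ref{thm:X} the objects $X_{v}$ and $X_{g v}$ represent the
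vertices $v$ and $g v$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm0}}]
Write $\widetilde{G} := \Aut(\Gir_{0}; d)^{\bra{\tau, \sigma}}$.

\medskip \noindent 1.
An element of $\DPic(A)$ acts on $\D$ as a $k$-linear triangle
auto-equivalence. So it permutes the vertices of $\vec{\Gamma}$,
preserving $d$ and hence preserving $\Gir$. This permutation commutes
with $\sigma$. It commutes with $\tau$ as well, because Theorem
\ref{thm:Ha}(1) determines $\tau N$ up to isomorphism. This defines
$q : \DPic(A) \to \widetilde{G}$. Every vertex of $\Gir$ has the form
$\sigma^{m} \tau^{-n} P_{x}$, so the kernel of $q$ is the group
$K = \Out^{0}_{k}(A)$ of Proposition \ref{prop:ker}. It remains to
find a homomorphism that is a right inverse of $q$.

In finite type $\Gir_{0} = V$, so $\widetilde{G} \subset G$. By
Theorem \ref{thm:s} we have $g = q(s(g)) \in \widetilde{G}$ for every
$g \in G$. Thus $\widetilde{G} = G$, and $s$ is the required right
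inverse.

In infinite type $\Gir_{0} = \Z \times V$, and the quiver $\ZD$ is
connected. An element of $\widetilde{G}$ maps $\{ 0 \} \times V$ onto
some $\{ m \} \times V$, and it is determined by this restriction,
since it commutes with $\sigma$. Hence
$\widetilde{G} = G \times \bra{\sigma}$, where $G$ acts on the factor
$V$ and $\bra{\sigma} \cong \Z$. Because $\sigma = A[1]$ is central in
$\DPic(A)$, the rule $(g, \sigma^{m}) \mapsto s(g) \sigma^{m}$ is a
homomorphism. By Theorem \ref{thm:s} it is a right inverse of $q$.

\medskip \noindent 2.
A Dynkin quiver is a tree. So $\Out^{0}_{k}(A) = 1$ by Proposition
\ref{prop:ker}, and part 1 gives $\DPic(A) \cong G$. Since $\ZD$ has
no multiple arrows, $G = \Aut(\ZD)^{\bra{\tau}}$.

\medskip \noindent 3.
By part 1, $\DPic(A) \cong (G \times \bra{\sigma}) \ltimes
\Out^{0}_{k}(A)$. The central element $\sigma$ acts trivially on
$\Out^{0}_{k}(A)$, so this group is
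$\bigl( G \ltimes \Out^{0}_{k}(A) \bigr) \times \Z$.
\end{proof}

\end{document}
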